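\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\bdry}{\partial X}
\newcommand{\conj}{\operatorname{Conj}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the growth estimate for a fixed conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honaryar counted, with an exponentially small error, the orbit points coming
from one conjugacy class in the fundamental group of a closed negatively curved
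manifold that is a surface or is suitably pinched. We give a short proof of his
theorem. Like the original, it starts from exponential mixing of the geodesic
flow. The rest follows from a triangle inequality for Gromov products and one
change of variables. No regularity of the masses of stable balls is needed, and
the proof works whenever the flow is exponentially mixing.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Statement of the main result.}
Let $M$ be a closed connected smooth manifold of dimension $n\geq2$ with
negative sectional curvature. Write $X$ for its universal cover, $\Gamma$ for
the group of deck transformations, $B_T(x)$ for the closed ball of radius $T$
about $x\in X$, and $\delta$ for the topological entropy of the geodesic flow.
By a theorem of Margulis \cite{Mar}, an orbit of $\Gamma$ has asymptotically a
constant times $e^{\delta T}$ points in $B_T(x)$. If we use only the elements of
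a conjugacy class
\[
\conj_\gamma=\{g^{-1}\gamma g: g\in\Gamma\},
\]
the exponent is halved. The following is the main theorem of Honaryar
\cite{Hon}.

\begin{introthm}\label{main}
Suppose that $n=2$, or that $n\geq3$ and the curvature of $M$ lies in
$[-(\frac{n-1}{n-2})^2,-1]$. There is $\kappa>0$, depending only on $M$, with
the following property. For all $\id\neq\gamma\in\Gamma$ and $x,y\in X$ there is
$\sigma>0$ such that
\[
\#(B_T(x)\cap\conj_\gamma\cdot y)
=\sigma e^{\frac\delta2T}+\bfO_{\gamma,x,y}\big(e^{(\frac\delta2-\kappa)T}\big)
\qquad(T>0).
\]
\end{introthm}

Our proof uses the assumption on $M$ only to know that the geodesic flow is
exponentially mixing for the Bowen--Margulis measure (Theorem \ref{mixing}).

\medskip
\noindent{\bf Previous works.}
The problem goes back to Huber \cite{Hub}, who treated hyperbolic surfaces.
Parkkonen and Paulin \cite{PP15} extended his result in constant curvature and
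found the order of growth in variable curvature. Baumgartner and Pollicott
\cite{BP} recently proved the asymptotic formula, for $x=y$ and without an error
term, for convex cocompact actions on $\mathrm{CAT}(-1)$ spaces with mixing
geodesic flow. They use a coding of cosets and transfer operators.

The proof in \cite{Hon} adapts the count of common perpendiculars in
\cite{PP17}. Its test functions are normalized indicator functions, built from
strong stable balls. This makes it necessary to show that the mass of such a
ball is H\"older in the radius, which is where the constant $\frac{n-1}{n-2}$
arises, and then to smooth the test functions. A series of comparison arguments
supplies the other H\"older estimates. None of these steps occurs below.

\medskip
\noindent{\bf Adjusted counts.}
Rescale the metric so that the curvature is at most $-1$. This only rescales
$T$, $\delta$ and $\kappa$. Choose an origin $o\in X$, and put $|p|=d(o,p)$ for
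$p\in X$ and $|g|=|go|$ for $g\in\Gamma$. On $\Xbar=X\cup\bdry$ consider
\[
\rho(p,q)=e^{-(p|q)_o},
\]
where $(p|q)_o$ is the Gromov product. We call $F\colon\Xbar\to\RR$
\emph{Lipschitz} if $|F(p)-F(q)|\leq C\rho(p,q)$ for some $C$ and all $p,q$.
Let $\mu$ be the Patterson--Sullivan measure at $o$, normalized as in Section
\ref{background}. Proposition \ref{reduction} reduces Theorem \ref{main} to the
following weighted count.

\begin{introthm}\label{adjusted}
Suppose that the geodesic flow of $M$ is exponentially mixing. There is
$\kappa'>0$, depending only on $M$, with the following property. Let
$\chi\geq0$, $F_1$ and $F_2$ be Lipschitz functions on $\Xbar$, and let
$h\colon\Gamma\to\RR$ satisfy
\begin{equation}\label{h}
h(g)=|g|-F_1(go)-F_2(g^{-1}o)+\bfO(e^{-|g|})
\qquad\text{whenever }\chi(go)\neq0.
\end{equation}
Put $\sigma_1=\int\chi e^{\delta F_1}\,d\mu$ and
$\sigma_2=\int e^{\delta F_2}\,d\mu$. Then, for $T>0$,
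\[
\sum_{g\in\Gamma:\ h(g)\leq T}\chi(go)
=\frac{\sigma_1\sigma_2}{\delta}\,e^{\delta T}+\bfO\big(e^{(\delta-\kappa')T}\big).
\]
\end{introthm}

\noindent{\bf Remarks.}
\begin{enumerate}[(i)]
\item The idea of adjusting a distance by one function at each end is taken from
\cite{Hon}. Counting by unfolding a correlation is the method of Margulis
\cite{Mar}, in the form developed by Roblin \cite{Rob} and by Parkkonen and
Paulin \cite{PP17}. Roblin remarks that cutoff functions can be used to avoid
conditions on the boundaries of balls (see p.~81 of \cite{Rob}, quoted in
\cite{Hon}). The triangle inequality for $\rho$ is due to Bourdon \cite{Bou} on
$\bdry$ and to Nica and \v{S}pakula \cite{NS} on $X$. It is also used in
\cite{BP}, to obtain a H\"older roof function.
\item Two choices shorten the argument. First, we measure distances from a point
instead of from the axis of $\gamma$, and let the weight $\chi$ account for the
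centralizer. The reduction then comes straight from the definition of the Gromov
product. Second, our test functions are Lipschitz in Hopf coordinates from the
start, and they carry a weight for which all Jacobians cancel exactly; see
\eqref{exact}.
\end{enumerate}

\medskip
\noindent{\bf Notation and conventions.}
Constants implied by $\bfO(\cdot)$ may depend on $M$, $o$ and the data in the
statement being proved. They never depend on $g$, $t$, $T$, $\eps$ or a variable
of integration. We write $a_+=\max\{a,0\}$.

\section{Background}\label{background}

The Gromov product $(p|q)_z=\frac12(d(z,p)+d(z,q)-d(p,q))$ is $1$-Lipschitz,
with respect to $d$, in each of its three variables. It extends continuously to
$p,q\in\Xbar$, with values in $[0,\infty]$. So $\rho\colon\Xbar^2\to[0,1]$ is
continuous, and it vanishes only when $p=q\in\bdry$. Since $X$ is
$\mathrm{CAT}(-1)$, Theorems 4.2 and 5.1 of \cite{NS} give
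\begin{equation}\label{triangle}
\rho(p,q)\leq\rho(p,z)+\rho(z,q)\qquad(p,q,z\in\Xbar).
\end{equation}
For $p\in X$ and $q\in\Xbar$ put
\[
b_q(p)=|p|+2\log\rho(p,q).
\]
If $q\in X$, this equals $d(p,q)-|q|$. If $\xi\in\bdry$, then $b_\xi$ is the
Busemann function vanishing at $o$, and
\begin{equation}\label{cocycle}
b_{g^{-1}\xi}(g^{-1}p)=b_\xi(p)-b_\xi(go)\qquad(g\in\Gamma).
\end{equation}

We give $T^1X$ and $T^1M$ the Sasaki metric. Let $\pi$ be the basepoint map,
$\iota v=-v$ the flip, and $v_t=\calG_tv$ the geodesic flow. A vector $v\in T^1X$
has backward and forward endpoints $v^-,v^+\in\bdry$. Its \emph{Hopf
coordinates} are
\[
(\eta,\xi,s)=(v^-,\,v^+,\,-b_{v^+}(\pi v)).
\]
They identify $T^1X$ homeomorphically with the set of triples in
$\bdry\times\bdry\times\RR$ with $\eta\neq\xi$. Along the geodesic of $v$,
\begin{equation}\label{along}
b_\xi(\pi v_t)=-s-t,\qquad b_\eta(\pi v_t)=s+t+2\log\rho(\eta,\xi).
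\end{equation}

The Patterson--Sullivan measure $\mu$ is a finite measure of full support on
$\bdry$ with
\begin{equation}\label{conformal}
d(g_*\mu)(\xi)=e^{-\delta b_\xi(go)}\,d\mu(\xi)\qquad(g\in\Gamma).
\end{equation}
The Bowen--Margulis measure
$dm=\rho(\eta,\xi)^{-2\delta}\,d\mu(\eta)\,d\mu(\xi)\,ds$ is invariant under
$\Gamma$, $\calG_t$ and $\iota$; see \cite[Chapter 1]{Rob}. We scale $\mu$ so
that the induced measure on $T^1M$, also written $m$, has mass one. It is then
the measure of maximal entropy. By \cite{Man}, $\delta$ is the exponential growth
rate of $\#\{g:|g|\leq t\}$. We need only the crude consequence
\begin{equation}\label{crude}
\#\{g\in\Gamma:|g|\leq t\}=\bfO(e^{(\delta+\frac12)t})\qquad(t\geq0).
\end{equation}

The flow is \emph{exponentially mixing} if for each $\alpha\in(0,1)$ there are
$c,C>0$ such that
\begin{equation}\label{EM}
\Big|\int\varphi_1\cdot(\varphi_2\circ\calG_t)\,dm
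-\int\varphi_1\,dm\int\varphi_2\,dm\Big|
\leq Ce^{-ct}\|\varphi_1\|_\alpha\|\varphi_2\|_\alpha
\end{equation}
for all $t\geq0$ and all $\alpha$-H\"older functions $\varphi_1,\varphi_2$ on
$T^1M$. Here $\|\cdot\|_\alpha$ is the supremum norm plus the H\"older constant.
The next theorem is our only deep input.

\begin{theorem}[Dolgopyat, Stoyanov]\label{mixing}
The geodesic flow of $M$ is exponentially mixing in each of these cases:
\begin{enumerate}[(a)]
\item $n=2$ \cite{Dol};
\item the curvature lies in $(-4,-1]$ \cite[Corollary 1.5 and Section 7]{Sto11},
the required regularity of the horospherical foliations being given by
\cite{HP};
\item the curvature is negative, with no pinching assumption \cite{Sto25}.
\end{enumerate}
\end{theorem}

Up to scaling, (a) and (b) cover every manifold in Theorem \ref{main} except the
three-manifolds whose curvature attains both $-1$ and $-4$. For these we rely on
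(c), for which our reference is a preprint. For $n\geq3$, \cite{Hon} quotes
instead the $\frac19$-pinching result of \cite{GLP}. As published, that result
covers this borderline case too, but the erratum \cite{GLPe} imposes stronger
hypotheses. With (c), our proof gives the conclusion of Theorem \ref{main} for
every closed negatively curved manifold.

\section{Lipschitz and H\"older functions}

Lipschitz functions on $\Xbar$ are bounded, because $\rho\leq1$. They are
therefore closed under sums and products, and also under composition with
functions that are Lipschitz on their range. We use the same terminology for
functions of several variables. By \eqref{triangle}, $\rho$ is Lipschitz in each
variable.

\begin{lemma}\label{rho}
Let $g\in\Gamma$, $z\in X$ and $p,q\in\Xbar$. Then
\begin{enumerate}[(i)]
\item $\rho(gp,gq)\leq e^{|g|}\rho(p,q)$;
\item $\rho(gp,go)\,\rho(p,g^{-1}o)=e^{-|g|}$;
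\item $|b_p(z)-b_q(z)|\leq2e^{|z|}\rho(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(gp|gq)_o=(p|q)_{g^{-1}o}$. This is at least $(p|q)_o-|g|$, which gives
(i). Together with $(p|o)_{g^{-1}o}+(p|g^{-1}o)_o=|g|$, it also gives (ii).
Part (iii) follows from \eqref{triangle} and the bound
$\rho(z,\cdot)\geq e^{-|z|}$.
\end{proof}

\begin{lemma}\label{ray}
\begin{enumerate}[(i)]
\item If $|\pi v|\leq R$, $t\geq0$ and $d(p,\pi v_t)\leq R$, then
$\rho(v^+,p)\leq e^{2R-t}$.
\item There is $\alpha\in(0,1)$, depending only on $M$, such that $v^\pm$ and
$b_{v^\pm}(\pi v)$ are $\alpha$-H\"older functions of $v$ on compact subsets of
$T^1X$. Here $\bdry$ carries the metric $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(v^+|\pi v_t)_{\pi v}=t$. Moving $\pi v$ to $o$ and $\pi v_t$ to $p$
changes this by at most $2R$, which proves (i).

Since $T^1M$ is compact, there is $\Lambda>1$ such that $\calG_t$ is
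$e^{\Lambda t}$-Lipschitz on $T^1X$ for all $t\geq0$. Let $v,w$ be based in
$B_R(o)$, where $R\geq1$, and suppose $d(v,w)=e^{-\Lambda t}\leq1$. Then
$d(\pi v_t,\pi w_t)\leq1$, so (i) applies to both $v$ and $w$ with $p=\pi v_t$.
By \eqref{triangle},
\[
\rho(v^+,w^+)\leq2e^{2R-t}=2e^{2R}d(v,w)^{1/\Lambda}.
\]
The same holds for backward endpoints, as $\iota$ is an isometry. The claim for
$b_{v^\pm}(\pi v)$ follows from Lemma \ref{rho}(iii), since Busemann functions
are $1$-Lipschitz. Take $\alpha=1/\Lambda$.
\end{proof}

\section{Reduction to adjusted counts}

\begin{proposition}\label{reduction}
Let $\id\neq\gamma\in\Gamma$ and $x,y\in X$. Take $o=x$ and put
$h(g)=\frac12d(x,g^{-1}\gamma gy)$. There are Lipschitz functions $\chi\geq0$,
$F_1$, $F_2$ on $\Xbar$ such that $\chi$ is not identically zero on $\bdry$,
\eqref{h} holds, and
\begin{equation}\label{weighted}
\#(B_T(x)\cap\conj_\gamma\cdot y)=\sum_{g\in\Gamma:\ h(g)\leq T/2}\chi(go).
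\end{equation}
\end{proposition}

\begin{proof}
The centralizer $Z$ of $\gamma$ is infinite cyclic. A generator $\hat\gamma$
translates the axis of $\gamma$ by some $\ell>0$, from an endpoint $\gamma^-$
towards the other endpoint $\gamma^+$. For $p\in\Xbar\setminus\{\gamma^\pm\}$ set
\[
\tau(p)=\log\frac{\rho(p,\gamma^-)}{\rho(p,\gamma^+)},\qquad
\chi(p)=\big(1-|\tau(p)|/\ell\big)_+,
\]
and let $\chi(\gamma^\pm)=0$. By \eqref{triangle}, the pair
$(\rho(p,\gamma^-),\rho(p,\gamma^+))$ stays away from $(0,0)$. So $\chi$ is a
Lipschitz function of this pair, and hence of $p$.

On $X$ we have $\tau=\frac12(b_{\gamma^-}-b_{\gamma^+})$. Thus
$\tau(\hat\gamma p)=\tau(p)+\ell$ on $X$, and by continuity wherever $\tau$ is
defined. It follows that
\[
\sum_{j\in\ZZ}\chi(\hat\gamma^jp)=1\qquad(p\neq\gamma^\pm).
\]
In particular, $\chi$ is not identically zero on $\bdry$. As $\Gamma$ acts
freely, $Zg\mapsto g^{-1}\gamma gy$ is a bijection from $Z\backslash\Gamma$ to
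$\conj_\gamma\cdot y$. On each coset $Zg$, the function $h$ is constant and the
weights $\chi(go)$ add up to one. This proves \eqref{weighted}.

The definitions of $\rho$ and $b$ give
\begin{align*}
2h(g)=d(\gamma^{-1}go,gy)
&=|\gamma^{-1}go|+|gy|+2\log\rho(\gamma^{-1}go,gy)\\
&=2|g|+b_{go}(\gamma o)+b_{g^{-1}o}(y)+2\log\rho(\gamma^{-1}go,gy).
\end{align*}
Since $d(go,gy)=|y|$, we have $\rho(go,gy)\leq e^{|y|-|g|}$. By
\eqref{triangle},
\[
\rho(\gamma^{-1}go,gy)=\rho(\gamma^{-1}go,go)+\bfO(e^{-|g|}).
\]
The set $\{|\tau|\leq\ell\}$ is compact and contains no fixed point of $\gamma$.
So there is $r>0$ with $\rho(\gamma^{-1}p,p)\geq r$ whenever $\chi(p)\neq0$.
Hence \eqref{h} holds with
\[
F_1(p)=-\tfrac12b_p(\gamma o)-\log\max\{r,\rho(\gamma^{-1}p,p)\},\qquad
F_2(p)=-\tfrac12b_p(y),
\]
the finitely many $g$ with small $|g|$ being absorbed in the implied constant.
Both functions are Lipschitz by \eqref{triangle} and Lemma \ref{rho}(i),(iii).
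\end{proof}

\section{The test functions}

Fix $\chi,F_1,F_2,h$ as in Theorem \ref{adjusted}. For $\eta\in\bdry$ and
$p\in\Xbar$ define
\[
k(\eta,p)=\frac{(\rho(\eta,p)-\frac12)_+}
{\int(\rho(\zeta,p)-\frac12)_+\,d\mu(\zeta)}.
\]
A geodesic from $p$ through $o$ ends at a point $\zeta$ with $\rho(\zeta,p)=1$,
and $\mu$ has full support. So the denominator is positive, and by compactness it
is bounded below. Thus $k$ is Lipschitz, and
\begin{equation}\label{kernel}
\int k(\eta,p)\,d\mu(\eta)=1\qquad(p\in\Xbar).
\end{equation}

For $0<\eps\leq1$ let $\psi(s)=\eps^{-1}(1-|s|/\eps)_+$ and $\Psi=\psi*\psi$.
Both functions are nonnegative and $\eps^{-2}$-Lipschitz, and have integral one.
Their supports are $[-\eps,\eps]$ and $[-2\eps,2\eps]$. On
$\bdry\times\Xbar\times\RR$ put
\[
f_1(\eta,p,s)=k(\eta,p)\,\chi(p)\,\psi(s-F_1(p)),\qquad
f_2(\eta,p,s)=k(\eta,p)\,\psi(s-F_2(p)).
\]
These functions are $\bfO(\eps^{-1})$ and have Lipschitz constant
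$\bfO(\eps^{-2})$. They vanish unless
\begin{equation}\label{support}
\rho(\eta,p)\geq\tfrac12\quad\text{and}\quad
|s|\leq A:=1+\max_i\sup|F_i|.
\end{equation}
For $v\in T^1X$ with Hopf coordinates $(\eta,\xi,s)$, the \emph{test functions}
are
\[
\phi_i(v)=e^{\delta b_\eta(\pi v)}f_i(\eta,\xi,s)\qquad(i=1,2).
\]
The conditions \eqref{support} with $p=\xi$ define a compact subset of $T^1X$.
Fix $R$, independent of $\eps$, such that all its vectors are based in $B_R(o)$.
The sum $\bar\phi_i=\sum_{g\in\Gamma}\phi_i\circ g$ is a function on $T^1M$. By
\eqref{along}, the exponential factor in $\phi_i$ gives
\begin{equation}\label{density}
\phi_i\,dm=e^{\delta s}f_i(\eta,\xi,s)\,d\mu(\eta)\,d\mu(\xi)\,ds.
\end{equation}

\begin{lemma}\label{norms}
With $\alpha$ as in Lemma \ref{ray}, we have
$\|\bar\phi_i\|_\alpha=\bfO(\eps^{-2})$ and
$\int\bar\phi_i\,dm=\sigma_i+\bfO(\eps)$.
\end{lemma}

\begin{proof}
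Lemma \ref{ray}(ii) gives $\|\phi_i\|_\alpha=\bfO(\eps^{-2})$, and locally
$\bar\phi_i$ is a sum of boundedly many translates of $\phi_i$. For the integral,
integrate \eqref{density} first in $\eta$, using \eqref{kernel}, and then in
$s$, using $\int e^{\delta s}\psi(s-a)\,ds=(1+\bfO(\eps))e^{\delta a}$.
\end{proof}

The correlation of the test functions computes the smoothed count
\[
S_\eps(t)=\sum_{g\in\Gamma}\chi(go)\,\Psi(h(g)-t).
\]

\begin{proposition}\label{unfold}
There is $t_0>0$, independent of $\eps$, such that for $t\geq t_0$,
\[
e^{\delta t}\int_{T^1M}\bar\phi_1\cdot(\bar\phi_2\circ\iota\circ\calG_t)\,dm
=S_\eps(t)+\bfO\big(\eps^{-3}e^{(\delta-\frac12)t}\big).
\]
\end{proposition}

\begin{proof}
Unfolding shows that the left side is $\sum_{g\in\Gamma}J_g$, where
\[
J_g=e^{\delta t}\int_{T^1X}\phi_1(v)\,\phi_2(v')\,dm(v),\qquad
v'=g^{-1}\iota v_t.
\]
Let $v=(\eta,\xi,s)$ and put $\eta'=g^{-1}\xi$. Then
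$v'=(\eta',g^{-1}\eta,s')$, where by \eqref{cocycle} and \eqref{along}
\begin{align}
s'&=b_\eta(go)-b_\eta(\pi v_t)
=|g|-t-s+2\log\frac{\rho(\eta,go)}{\rho(\eta,g\eta')},\label{sprime}\\
b_{\eta'}(\pi v')&=b_\xi(\pi v_t)-b_\xi(go)=-s-t-b_\xi(go).\notag
\end{align}
By the second formula and \eqref{density}, the exponential factors in $J_g$
multiply to $e^{-\delta b_\xi(go)}$. By \eqref{conformal}, this is exactly the
Jacobian needed to pass from $\xi$ to $\eta'$. Therefore
\begin{equation}\label{exact}
J_g=\iiint f_1(\eta,g\eta',s)\,f_2(\eta',g^{-1}\eta,s')\,
d\mu(\eta)\,d\mu(\eta')\,ds,
\end{equation}
with the integrand read as zero where $\eta=g\eta'$. We compare this with
\begin{equation}\label{model}
J_g^*=\iiint f_1(\eta,go,s)\,f_2(\eta',g^{-1}o,|g|-t-s)\,
d\mu(\eta)\,d\mu(\eta')\,ds,
\end{equation}
which by \eqref{kernel} equals
$\chi(go)\,\Psi\big(|g|-F_1(go)-F_2(g^{-1}o)-t\big)$.

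We claim that at any point where one of the two integrands is nonzero,
\begin{equation}\label{close}
|g|=t+\bfO(1),\qquad\rho(g\eta',go)=\bfO(e^{-t}),\qquad
\rho(g^{-1}\eta,g^{-1}o)=\bfO(e^{-t}).
\end{equation}
Suppose first that the integrand of \eqref{exact} is nonzero. Then $v$ and $v'$
are based in $B_R(o)$, so $d(go,\pi v_t)\leq R$. This gives the first estimate,
and Lemma \ref{ray}(i) gives the second. Since $v=g\iota v'_t$, the third follows
on replacing $(v,g)$ by $(v',g^{-1})$. Suppose next that the integrand of
\eqref{model} is nonzero. Then \eqref{support} gives $\big||g|-t\big|\leq2A$, and
shows that $\rho(\eta',g^{-1}o)$ and $\rho(\eta,go)$ are at least $\frac12$.
Lemma \ref{rho}(ii), applied to $g$ and to $g^{-1}$, finishes the proof of the
claim.

At such a point $|s|\leq A$, and one of $\rho(\eta,go)$ and $\rho(\eta,g\eta')$
is at least $\frac12$. These two numbers differ by $\bfO(e^{-t})$, by
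\eqref{triangle} and \eqref{close}. So for $t\geq t_0$, with $t_0$ large, both are
at least $\frac14$, and \eqref{sprime} gives $s'=|g|-t-s+\bfO(e^{-t})$. The
arguments of $f_1$ and $f_2$ in \eqref{exact} are thus within $\bfO(e^{-t})$ of
those in \eqref{model}. Hence
\[
J_g=J_g^*+\bfO(\eps^{-3}e^{-t}).
\]
Also, by \eqref{h},
\[
J_g^*=\chi(go)\Psi(h(g)-t)+\bfO(\eps^{-2}e^{-|g|}).
\]
Each of $J_g$, $J_g^*$ and $\chi(go)\Psi(h(g)-t)$ vanishes unless
$|g|=t+\bfO(1)$. Summing over these $g$ and using \eqref{crude} proves the
proposition.
\end{proof}

\section{Adjusted counts}

\begin{proof}[Proof of Theorem \ref{adjusted}]
Take $\alpha$ from Lemma \ref{ray} and the corresponding rate $c$ from
\eqref{EM}, decreased if necessary so that $c\leq\frac12\min\{1,\delta\}$. This
$c$ depends only on $M$. Apply \eqref{EM} to $\bar\phi_1$ and
$\bar\phi_2\circ\iota$, recalling that $\iota$ is an isometry preserving $m$.
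By Lemma \ref{norms} and Proposition \ref{unfold},
\begin{equation}\label{smooth}
S_\eps(t)=\sigma_1\sigma_2e^{\delta t}
+\bfO\big(\eps e^{\delta t}+\eps^{-4}e^{(\delta-c)t}\big)\qquad(t\geq t_0).
\end{equation}
Let $N(T)$ be the sum in the theorem. It has finitely many nonzero terms, by
\eqref{h}. Since $\Psi$ is a probability density supported in $[-2\eps,2\eps]$,
\[
\int_{-\infty}^{T-2\eps}S_\eps(t)\,dt\;\leq\;N(T)\;\leq\;
\int_{-\infty}^{T+2\eps}S_\eps(t)\,dt.
\]
The range $t\leq t_0$ contributes at most $N(t_0+2)=\bfO(1)$ to either integral.
For $T\geq t_0+2$, integrating \eqref{smooth} over the remaining range gives
\[
N(T)=\frac{\sigma_1\sigma_2}{\delta}e^{\delta T}
+\bfO\big(\eps e^{\delta T}+\eps^{-4}e^{(\delta-c)T}\big).
\]
Choosing $\eps=e^{-cT/5}$ proves the estimate with $\kappa'=c/5$. For
$0<T<t_0+2$ it holds after enlarging the implied constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
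The flow is exponentially mixing by Theorem \ref{mixing}. Apply Theorem
\ref{adjusted}, at time $T/2$, to the functions given by Proposition
\ref{reduction}. By \eqref{weighted}, the required estimate holds with
$\kappa=\kappa'/2$ and $\sigma=\sigma_1\sigma_2/\delta$. Finally $\sigma>0$,
because $\mu$ has full support and the continuous function
$\chi|_{\bdry}\geq0$ is not identically zero.
\end{proof}

\end{document}
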